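\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\begin{document}

\begin{center}
\textbf{\Large Curvature of the Weil--Petersson metric\\ away from finite distance singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that the Weil--Petersson metric on the moduli space of a Calabi--Yau threefold has negative holomorphic sectional and scalar curvature at every point whose distance from the finite distance singularities exceeds $\log(1+\sqrt2)$, whatever the number of moduli. This establishes a corrected form of the curvature conjecture of Ooguri and Vafa. We obtain a similar result for fourfolds. For complete projective special K\"ahler manifolds we show that the bisectional curvature is non-positive and the Ricci curvature is negative, and we find the optimal upper bound for the holomorphic sectional curvature.
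\end{abstract}

\tableofcontents

\section{Introduction}
The Weil--Petersson metric is the K\"ahler metric on the moduli space of polarised Calabi--Yau $k$-folds given by the curvature of the Hodge line bundle. In string theory it determines the kinetic terms of the complex structure moduli, and for $k=3$ it is a projective special K\"ahler metric \cite{S,F}. Its curvature has no fixed sign. For the mirror quintic it is negative near the large complex structure limit and tends to $+\infty$ at the conifold point, which lies at finite distance \cite{COGP}.

Ooguri and Vafa conjectured that the scalar curvature is non-positive near points at infinite distance, and negative there if there is more than one modulus \cite[Conj.\,3]{OV}. For one modulus the asymptotics of the curvature had been studied in \cite{W}. Trenner and Wilson \cite{TW} showed that the conjecture fails as stated: with several moduli, positive scalar curvature can occur arbitrarily close to a large complex structure limit. This leaves the problem of finding a general condition under which the conjectured sign is correct. A physical criterion for the divergence of the curvature has been proposed in \cite{MMP}. On the mathematical side, the relation between the Weil--Petersson and Hodge metrics \cite{Lu2,LS} and Yau's Schwarz lemma \cite{Y} bound the curvature of a complete Weil--Petersson metric, but they do not give its sign.

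We show that for $k=3,4$ the conjectured sign can fail only within a universal distance of a finite distance singularity. For $p$ in a connected Riemannian manifold $M$ with metric completion $\overline M$, put
\[
d(p):=\dist(p,\overline M\setminus M)\in(0,\infty].
\]
So $d\equiv\infty$ if $M$ is complete, and then $1/\sinh^2 d$ is read as $0$. We use $ds^2=g_{i\bar j}dz^id\bar z^j$ with $g_{i\bar j}=-\partial_i\bar\partial_j\log|\Omega|^2$, where $\Omega$ is a local holomorphic volume form. We write $R(v,w)$ for the bisectional curvature and $H(v)=R(v,v)$ for the holomorphic sectional curvature of unit vectors. They are normalised so that $(1-|z|^2)^{-2}|dz|^2$ has $H=-2$.

\begin{Th}\label{main}
Let $M$ be an $n$-dimensional Weil--Petersson manifold of weight $k$ in the sense of Definition \ref{defWP}. Let $v,w$ be unit tangent vectors at $p\in M$, and let $d=d(p)$.
\begin{itemize}
\item[(i)] If $k=3$, then
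\[
H(v)\le-\frac23+\frac{2}{3\sinh^2d},\qquad
R(v,w)\le\frac{1+|\langle v,w\rangle|^2}{\sinh^2d}.
\]
\item[(ii)] If $k=3$, then
\[
\Ric(v)\le-1+\frac{n}{\sinh^2d}\quad\text{for }n\ge2,\qquad
\Ric(v)\le-2+\frac{n-1}{\sinh^2d}\quad\text{for }n\ge7.
\]
\item[(iii)] In higher weight,
\[
H(v)\le-\frac12+\frac1{\sinh^2d}\quad\text{for }k=4,\qquad
H(v)\le\frac{k-5}2+\frac{k-1}{2\sinh^2d}\quad\text{for }k\ge5.
\]
\end{itemize}
\end{Th}

No algebraicity or integrality is assumed, and the constants in (i) and (iii) do not depend on the Hodge numbers. The consequence for the Ooguri--Vafa conjecture is Corollary \ref{OVcor}. For a complete projective special K\"ahler manifold we obtain
\[
-2\le H\le-\tfrac23,\qquad R(v,w)\le0,
\]
and $\Ric\le-2$ if $n\ge7$. These upper bounds are attained, see Example \ref{sharp}. For cubic prepotentials there is a converse: non-positive bisectional curvature at a single point already implies completeness of the maximal tube domain (Proposition \ref{converse}).

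We do not claim that the radius $\log(1+\sqrt2)$ is optimal. We also leave open the best Ricci bound for $3\le n\le6$ and the sign of the curvature for $k\ge6$.

The proof follows the method of Ahlfors \cite{A} and uses the K\"ahler Hessian comparison of Li and Wang \cite{LW}. Maximum principles for cubic forms go back to Calabi's work on affine spheres \cite{Ca}. They were used for the spectral norm of the affine cubic form in \cite{Hi} and for affine special K\"ahler manifolds in \cite{Lu1}. Related estimates for Higgs bundles on compact curves are in \cite{DL}. The new step is Proposition \ref{yukawa}, a differential inequality for the sum of the $l$ largest squared singular values of the Yukawa coupling contracted with a unit vector. It differentiates only in the direction of that vector, which is why the dimension does not enter.

\section{Preliminaries}
For a Hermitian holomorphic vector bundle and a tangent vector $x$ of type $(1,0)$, let $\Theta(x)$ be the Chern curvature evaluated on $(x,\bar x)$. Its sign is fixed by the formula
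\begin{equation}\label{bochner}
\partial_x\bar\partial_x|S|^2=|\nabla_xS|^2-\langle\Theta(x)S,S\rangle
\end{equation}
for holomorphic sections $S$. On a K\"ahler manifold we put $R(x,v)=\langle\Theta(x)v,v\rangle$. With a unitary basis $(e_i)$ we put $\Ric(v)=\sum_iR(v,e_i)$ and $\mathrm{scal}=\sum_i\Ric(e_i)$. The latter is a positive multiple of the Riemannian scalar curvature. It equals $n(n+1)/2$ times the mean of $H$ over the unit sphere.

A real polarised variation of Hodge structure of weight $k$ has holomorphic Hodge bundles $E_j=F^{k-j}/F^{k-j+1}$, $0\le j\le k$, which carry their Hodge metrics. Its Higgs field $\theta$ is holomorphic, and the maps $\theta_v:E_{j-1}\to E_j$ commute with each other. The polarisation $Q$ identifies $E_{k-j}$ holomorphically and isometrically with $E_j^*$, and each $\theta_v$ is skew with respect to $Q$. Griffiths' curvature formula \cite{G} states that
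\begin{equation}\label{griffiths}
\langle\Theta(x)e,e\rangle=|\theta_xe|^2-|\theta_x^*e|^2,\qquad e\in E_j.
\end{equation}

\begin{Def}\label{defWP}
A \textsf{Weil--Petersson manifold of weight $k\ge3$} is a connected complex manifold $M$ with such a variation, for which $E_0$ is a line bundle and $\theta:TM\otimes E_0\to E_1$ is an isomorphism. Its \textsf{Weil--Petersson metric} is $\langle v,w\rangle=\langle\theta_v\Omega,\theta_w\Omega\rangle$, where $\Omega\in E_0$ is a unit vector.
\end{Def}

Examples are manifold covers of moduli spaces of polarised Calabi--Yau $k$-folds and, for $k=3$, projective special K\"ahler manifolds \cite{F}. By \eqref{griffiths} the curvature of $E_0$ is $|x|^2$, so the metric is K\"ahler and agrees with the one in the introduction. Applying \eqref{griffiths} to $TM\cong E_0^*\otimes E_1$ gives the known formula \cite{S,W}
\begin{equation}\label{curv}
R(x,v)=|\theta_x\theta_v\Omega|^2-|x|^2|v|^2-|\langle x,v\rangle|^2,\qquad|\Omega|=1.
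\end{equation}
For $k=3$ the \textsf{Yukawa coupling} is the symmetric form $C(x,v,w)=Q(\theta_x\theta_v\theta_w\Omega,\Omega)$. It is holomorphic if $\Omega$ is. At a point where $|\Omega|=1$ we have
\begin{equation}\label{Cnorm}
|\theta_x\theta_v\Omega|=|C(x,v,\cdot)|.
\end{equation}

The functions that we will estimate are maxima over unit vectors and need not be smooth.

\begin{Def}
Let $u\ge0$ be continuous and $u(q)>0$. We write $D\log u\ge c$ at $q$ if there are a smooth function $0<\Lambda\le u$ near $q$ with $\Lambda(q)=u(q)$ and a unit vector $x\in T_qM$ such that $\partial_x\bar\partial_x\log\Lambda\ge c$ at $q$.
\end{Def}

We will always construct $\Lambda$ as follows. A vector in the fibre at $q$ of a Hermitian holomorphic bundle extends to a local holomorphic section $S$ with $\nabla S=0$ at $q$. We call this a \textsf{normal extension}. Let $S_1,\dots,S_a$ be normal extensions of unit vectors, and let $f$ be a holomorphic function with $f(q)\ne0$. Since $\log|f|^2$ is pluriharmonic, \eqref{bochner} gives
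\begin{equation}\label{support}
\partial_x\bar\partial_x\log\frac{|f|^2}{|S_1|^2\cdots|S_a|^2}=\sum_{i=1}^a\langle\Theta(x)S_i,S_i\rangle\qquad\text{at }q.
\end{equation}

We also use two facts from linear algebra. By Takagi's theorem, a complex symmetric bilinear form $B$ on a Hermitian space has the standard form $B(e_i,e_j)=\lambda_i\delta_{ij}$ in some unitary basis, where $\lambda_1\ge\dots\ge\lambda_n\ge0$ are its singular values. By von Neumann's trace inequality and the Cauchy--Schwarz inequality,
\begin{equation}\label{trace}
|B(\eta)|^2\le(\lambda_1^2+\dots+\lambda_l^2)\,|\eta|^2
\end{equation}
for every $2$-tensor $\eta$ of rank at most $l$.

\section{A local Schwarz lemma}
In this section we only use that $M$ is K\"ahler and that, by \eqref{curv},
\begin{equation}\label{lower}
R(x,v)\ge-|x|^2|v|^2-|\langle x,v\rangle|^2.
\end{equation}
Closed balls about $p$ of radius less than $d(p)$ are compact, and each of their points is joined to $p$ by a minimising geodesic. The next lemma is a form of the comparison theorem of \cite{LW}. We include a proof that also covers cut points.

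\begin{Lem}\label{comparison}
Let $r=\dist(p,q)<d(p)$ and let $x\in T_qM$ be a unit vector. There are a holomorphic disc $\varphi$ with $\varphi(0)=q$, $\varphi'(0)=x$, and a smooth function $s(\zeta)$ near $0\in\mathbb C$, such that
\[
s(\zeta)\ge2\log\cosh\dist(p,\varphi(\zeta))
\]
with equality at $0$, and such that $|\partial s|\le\tanh r$ and $\partial\bar\partial s\le1$ at $0$.
\end{Lem}

\begin{proof}
If $r=0$, take any such disc. The function $2\log\cosh\dist(p,\varphi(\zeta))=|\zeta|^2+O(|\zeta|^3)$ is smooth and serves as $s$.

Let $r>0$. Choose a minimising unit speed geodesic $\gamma:[0,r]\to M$ from $p$ to $q$, with velocity $Y\in T^{1,0}M$. Write $x=aY(r)+Z(r)$ with $Z$ parallel and Hermitian orthogonal to $Y$, and put
\[
X=af_1Y+f_2Z,\qquad f_1(t)=\frac{\sinh2t}{\sinh2r},\qquad f_2(t)=\frac{\sinh t}{\sinh r}.
\]
Cover $\gamma$ by finitely many holomorphic charts $z^\alpha$ and take a subordinate partition of unity $\chi_\alpha(t)$ on $[0,r]$. Then
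\[
\Psi_t=\sum_\alpha\chi_\alpha(t)\,(dz^\alpha_{\gamma(t)})^{-1}\big(z^\alpha-z^\alpha(\gamma(t))\big)
\]
is a holomorphic chart centred at $\gamma(t)$ with values in $T_{\gamma(t)}M$. It depends smoothly on $t$, and its differential at $\gamma(t)$ is the identity.

For small $\zeta$ the curve $\gamma_\zeta(t)=\Psi_t^{-1}(\zeta X(t))$ joins $p$ to $\varphi(\zeta):=\gamma_\zeta(r)$. Let $L(\zeta)$ be its length. Its velocity $Y_\zeta(t)$ is holomorphic in $\zeta$, and $\nabla_\zeta Y_\zeta=\nabla_tX=:X'$ at $\zeta=0$ because the metric is K\"ahler. So at $\zeta=0$, equation \eqref{bochner} gives
\[
\partial|Y_\zeta|=\tfrac12\langle X',Y\rangle,\qquad
\partial\bar\partial|Y_\zeta|=\tfrac12\big(|X'|^2-R(X,Y)\big)-\tfrac14|\langle X',Y\rangle|^2.
\]
We integrate and use \eqref{lower}. This yields $\partial L=a/2$ and
\[
\partial\bar\partial L\le|a|^2\int_0^r\Big(\frac{f_1'^2}4+f_1^2\Big)dt+\frac{|Z|^2}2\int_0^r(f_2'^2+f_2^2)\,dt
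=\frac{|a|^2}2\coth2r+\frac{|Z|^2}2\coth r.
\]
Put $s=2\log\cosh L$. Then $\partial s=a\tanh r$ and
\[
\partial\bar\partial s\le|Z|^2+|a|^2\Big(\tanh r\coth2r+\frac1{2\cosh^2r}\Big)=|Z|^2+|a|^2=1.\qedhere
\]
\end{proof}

\begin{Prop}\label{schwarz}
Let $\kappa\ge2$ and let $u\ge0$ be a continuous function on $M$. Suppose that $D\log u\ge\kappa(u-1)$ at every point where $u>1$. Then
\[
u(p)\le1+\frac{2}{\kappa\sinh^2d(p)}\qquad\text{for all }p\in M.
\]
\end{Prop}

\begin{proof}
Fix $0<r_0<d(p)$ and put $\rho=\tanh^2r_0$ and $b=1+2/(\kappa\sinh^2r_0)$. It is enough to prove $u(p)\le b$, so suppose that $u(p)>b$. On the closed ball of radius $r_0$ about $p$ consider
\[
y=\frac{\cosh^2\dist(p,\cdot)}{\cosh^2r_0}\in[1-\rho,1].
\]
The function $(1-y)^2u$ has a maximum at an interior point $q$. At $q$ put $P=\rho/(1-y)^2$. Then $\rho P\ge1$, and comparison with the value at $p$ gives
\begin{equation}\label{atmax}
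u(q)>b\rho P>1.
\end{equation}

Take $\Lambda$ and $x$ at $q$ from the hypothesis, and then $\varphi$ and $s$ from Lemma \ref{comparison}. The smooth function
\[
\log\Lambda(\varphi(\zeta))+2\log\big(1-e^{s(\zeta)}/\cosh^2r_0\big)
\]
has a local maximum at $0$. With $r=\dist(p,q)$ we have $y\tanh^2r=y-1+\rho$ at $q$. Therefore
\[
\kappa(u(q)-1)\le\frac{2y}{1-y}+\frac{2y\tanh^2r}{(1-y)^2}=2P-2.
\]
Together with \eqref{atmax} this gives $(\kappa b\rho-2)P<\kappa-2$. But $\kappa b\rho-2=(\kappa-2)\rho$ and $\rho P\ge1$, a contradiction.
\end{proof}

\section{Estimates for the Higgs field and the Yukawa coupling}
We first treat the holomorphic sectional curvature in every weight. For $1\le j\le k$ define continuous functions on $M$ by
\[
M_j=\max_{|v|=1}\|\theta_v:E_{j-1}\to E_j\|^2,
\]
using the operator norm. We have $M_1=1$ by the definition of the metric, and $M_{k+1-j}=M_j$ by duality.

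\begin{Lem}\label{toda}
Let $2\le j\le k-1$. Wherever $M_j>0$,
\begin{align}
D\log M_j&\ge2M_j-M_{j-1}-M_{j+1}-2.\label{Mj}
\end{align}
For $j=2$ we also have
\begin{align}
D\log M_2&\ge3M_2-M_3-3.\label{M2}
\end{align}
\end{Lem}

\begin{proof}
At the given point choose unit vectors $v\in TM$, $e\in E_{j-1}$ and $e'\in E_j$ with $\theta_ve=\sqrt{M_j}\,e'$. These realise the operator norm, so also $\theta_v^*e'=\sqrt{M_j}\,e$. Take normal extensions of $v$, of $e$ and of the covector $\varepsilon=\langle\cdot,e'\rangle$. The function
\[
\Lambda=\frac{|\varepsilon(\theta_ve)|^2}{|v|^2|e|^2|\varepsilon|^2}
\]
is at most $M_j$, with equality at the given point. There, by \eqref{support} and \eqref{griffiths},
\begin{equation}\label{todaexact}
\partial_v\bar\partial_v\log\Lambda=H(v)+\big(M_j-|\theta_v^*e|^2\big)+\big(M_j-|\theta_ve'|^2\big).
\end{equation}
Since $H(v)\ge-2$, $|\theta_v^*e|^2\le M_{j-1}$ and $|\theta_ve'|^2\le M_{j+1}$, this proves \eqref{Mj}.

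Now let $j=2$. Every unit vector in $E_1$ is of the form $\theta_w\Omega$ with $|w|=|\Omega|=1$. The bilinear form $(v,w)\mapsto\varepsilon(\theta_v\theta_w\Omega)$ is symmetric, so by Takagi's theorem it attains its norm with $v=w$. We may therefore take $e=\theta_v\Omega$. Then $|\theta_v^*e|=1$, and $H(v)=M_2-2$ by \eqref{curv}. Inserting this in \eqref{todaexact} gives \eqref{M2}.
\end{proof}

The bisectional and Ricci curvatures need more than the operator norm. Let $k=3$ and $|\Omega|=1$. Denote by $\lambda_1(x)\ge\dots\ge\lambda_n(x)$ the singular values of $C(x,\cdot,\cdot)$, and define continuous functions
\[
m_l=\max_{|x|=1}\big(\lambda_1(x)^2+\dots+\lambda_l(x)^2\big),\qquad1\le l\le n.
\]

\begin{Prop}\label{yukawa}
Let $k=3$ and $2\le l\le n$. Wherever $m_l>l$,
\[
D\log m_l\ge2\Big(\frac{m_l}{l}-1\Big).
\]
If $n\ge7$, then wherever $m_n>n-1$,
\[
D\log m_n\ge2\Big(\frac{m_n}{n-1}-1\Big).
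\]
\end{Prop}

\begin{proof}
Fix a point $q$ with $m:=m_l(q)>0$, and a unit vector $x$ at which the maximum is attained. Choose a unitary basis in which $C(x,e_i,e_j)=\lambda_i\delta_{ij}$, and write $x=\sum_i\alpha_ie_i$. Put
\[
\sigma_i=\frac{\lambda_i^2}{m}\quad(i\le l),\qquad \tau=\sum_{i\le l}\sigma_i|\alpha_i|^2.
\]
Then $\sum_{i\le l}\sigma_i=1$.

Take normal extensions of $x$, $\Omega$ and the $e_i$, and set $\eta=\sum_{i\le l}\sqrt{\sigma_i}\,e_i\otimes e_i$ with constant coefficients. This is a normal extension of a unit tensor, and it has rank at most $l$ everywhere. By \eqref{trace} the function
\[
\Lambda=\frac{|C(x,\eta)|^2}{|x|^2|\eta|^2|\Omega|^4}
\]
is at most $m_l$ near $q$, and $\Lambda(q)=m$. We differentiate in the direction $x$ itself. By \eqref{support},
\[
\partial_x\bar\partial_x\log\Lambda=R(x,x)+2\sum_{i\le l}\sigma_iR(x,e_i)+2\qquad\text{at }q.
\]
All curvatures in this formula are determined by the one bilinear form $C(x,\cdot,\cdot)$. Indeed, \eqref{curv} and \eqref{Cnorm} give
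\[
R(x,e_i)=\lambda_i^2-1-|\alpha_i|^2,\qquad
R(x,x)=\sum_{i=1}^n\lambda_i^2|\alpha_i|^2-2\ge m\tau-2.
\]
Hence
\begin{equation}\label{key}
\partial_x\bar\partial_x\log\Lambda\ge2m\sum_{i\le l}\sigma_i^2-2+(m-2)\tau.
\end{equation}
If $m>l\ge2$, the last term is non-negative. Since $\sum_{i\le l}\sigma_i^2\ge1/l$, the first claim follows.

Now let $l=n\ge7$ and $u=m/(n-1)>1$. We have $\tau\ge\sigma_n$ because $\sum_i|\alpha_i|^2=1$. Also
\[
\sum_{i=1}^n\sigma_i^2\ge\frac{(1-\sigma_n)^2}{n-1}\ge\frac{1-2\sigma_n}{n-1}.
\]
The right side of \eqref{key} is therefore at least $2(u-1)+\sigma_n\big((n-5)u-2\big)\ge2(u-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{curv} we have $H\le M_2-2$.

Let $k=3$. Then $M_3=1$, so \eqref{M2} says that $u=\frac34M_2$ satisfies $D\log u\ge4(u-1)$. Proposition \ref{schwarz} gives
\[
M_2\le\frac43+\frac{2}{3\sinh^2d},
\]
which is the first inequality in (i). Propositions \ref{yukawa} and \ref{schwarz}, the latter with $\kappa=2$, give
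\begin{equation}\label{ml}
m_l\le l\coth^2d\quad(2\le l\le n),\qquad m_n\le(n-1)\coth^2d\quad(n\ge7).
\end{equation}
Since $\Ric(v)=\sum_i\lambda_i(v)^2-(n+1)$, this proves (ii).

For unit vectors $v,w$, the tensor $\frac12(v\otimes w+w\otimes v)$ has rank at most $2$ and squared norm $\frac12(1+|\langle v,w\rangle|^2)$. If $n\ge2$, then \eqref{trace} and \eqref{ml} imply
\[
|C(v,w,\cdot)|^2\le(1+|\langle v,w\rangle|^2)\coth^2d.
\]
With \eqref{curv} this is the second inequality in (i). For $n=1$ it follows from the first.

Let $k=4$. Then $M_3=M_2$, so $u=\frac23M_2$ satisfies $D\log u\ge3(u-1)$. Hence $M_2\le\frac32+1/\sinh^2d$, as claimed.

Finally let $k\ge5$. For $2\le j\le k-1$ put
\[
c_j=\frac{k-1}2+(j-2)(k-1-j),\qquad u=\max_j\frac{M_j}{c_j}.
\]
These constants satisfy $c_{k+1-j}=c_j$ and $3c_2-c_3=3$, and $2c_j-c_{j-1}-c_{j+1}=2$ for $3\le j\le k-2$. Consider a point with $u>1$. By symmetry the maximum is attained there for some $j\le k-2$. A lower support function for $M_j/c_j$ is then also one for $u$. Lemma \ref{toda} gives $D\log u\ge3(u-1)$ if $j=2$, and $D\log u\ge2(u-1)$ otherwise. So Proposition \ref{schwarz} applies with $\kappa=2$, and $M_2\le\frac{k-1}2\coth^2d$. This proves (iii).
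\end{proof}

\section{Further applications}
Averaging the bounds for $H$ over the unit sphere gives the corrected form of the Ooguri--Vafa conjecture.

\begin{Cor}\label{OVcor}
On the moduli space of a polarised Calabi--Yau threefold with $n$ moduli,
\[
\mathrm{scal}\le\frac{n(n+1)}3\Big(\frac1{\sinh^2d}-1\Big).
\]
In particular the scalar curvature is negative wherever $d>\log(1+\sqrt2)$. For fourfolds it is negative wherever $d>\log(\sqrt2+\sqrt3)$. For fivefolds, $\limsup\mathrm{scal}(p_i)\le0$ along every sequence with $d(p_i)\to\infty$.
\end{Cor}

Thus a sequence of threefolds which violates the original conjecture, such as those of \cite{TW}, stays within distance $\log(1+\sqrt2)$ of the finite distance singularities as it goes to infinity.

We now turn to cubic prepotentials. Let $h$ be a real cubic form on $\mathbb R^n$. A point is \textsf{hyperbolic} if $h>0$ there and $G=-\partial^2\log h$ is positive definite. Let $U$ be a connected component of the set of hyperbolic points. The tube $\mathbb R^n+iU$ is a projective special K\"ahler manifold with
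\[
\Omega=(1,z,\partial h(z),-h(z)),\qquad|\Omega|^2=8h(\operatorname{Im}z),
\]
see \cite{CHM,TW}. Its metric is $G/4$, and its Yukawa coupling with respect to $\Omega$ is $\pm\partial^3h$. Real translations and dilations are isometries, so it suffices to look at points $ie$ with $h(e)=1$. Up to sign, the components of the normalised coupling $C$ at $ie$ are those of $\partial^3h$ in a $G$-orthonormal basis.

We use the following results of Lindemann \cite[Prop.\,3.1, Thm.\,1.1]{Li}. There are linear coordinates $(x,y)\in\mathbb R\times\mathbb R^{n-1}$ with $e=(1,0)$ and $h=x^3-x|y|^2+P_3(y)$. If $|P_3|\le\frac2{3\sqrt3}$ on the unit sphere, then the connected component of $\{h=1\}$ through $e$ consists of hyperbolic points.

In these coordinates $G=3dx^2+2|dy|^2$ at $e$. For a unit vector $y$ put $e_0=(1,0)/\sqrt3$ and $e_1=(0,y)/\sqrt2$. Then
\begin{equation}\label{cubic}
C_{000}=\frac2{\sqrt3},\qquad C_{001}=0,\qquad C_{011}=-\frac1{\sqrt3},\qquad C_{111}=\frac3{\sqrt2}P_3(y).
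\end{equation}

\begin{Prop}\label{converse}
For $n\ge2$ the following are equivalent for the tube $\mathbb R^n+iU$.
\begin{itemize}
\item[(a)] Its bisectional curvature is non-positive at one point.
\item[(b)] Its bisectional curvature is non-positive everywhere.
\item[(c)] It is complete.
\end{itemize}
\end{Prop}

\begin{proof}
Theorem \ref{main} shows that (c) implies (b), and (b) clearly implies (a). Assume (a) at the point $ie$. Fix a unit vector $y$ and write $c=C_{111}$. Consider the orthonormal pair
\[
v=\cos\tfrac t2\,e_0+\sin\tfrac t2\,e_1,\qquad w=-\sin\tfrac t2\,e_0+\cos\tfrac t2\,e_1.
\]
The condition $R(v,w)\le0$ and \eqref{cubic} give
\[
1\ge C(v,w,e_0)^2+C(v,w,e_1)^2=\frac34\sin^2t+\Big(\frac c2\sin t-\frac1{\sqrt3}\cos t\Big)^2
\]
for all $t$. The difference of the two sides is a positive semidefinite quadratic form in $(\sin t,\cos t)$, with determinant $(2-3c^2)/12$. Hence $c^2\le\frac23$, that is $|P_3(y)|\le\frac2{3\sqrt3}$.

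By \cite{Li}, the set $U\cap\{h=1\}$ is therefore a whole component of $\{h=1\}$, and so it is closed in $\mathbb R^n$. A closed projective special real manifold is complete \cite[Thm.\,2.5]{CNS}, and the tube over the cone of a complete one is complete \cite{CHM}. This proves (c).
\end{proof}

Let $X$ be a compact K\"ahler threefold and $h(\omega)=\int_X\omega^3$ on $H^{1,1}(X,\mathbb R)$. By the Hodge--Riemann relations, the K\"ahler cone lies in one component $U$. The induced metric on the complexified K\"ahler cone is the asymptotic metric studied in \cite{TW}. Proposition \ref{converse} and Theorem \ref{main} give a dichotomy for it.

\begin{Cor}
Let $h^{1,1}(X)\ge2$. Either the complexified K\"ahler cone of $X$ has non-positive bisectional curvature, $H\le-\frac23$ and $\Ric\le-1$ everywhere, or it has a positive bisectional curvature at every point.
\end{Cor}

\begin{Ex}\label{sharp}
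By \eqref{cubic}, every tube has $H(e_0)=-\frac23$. Take $h=s\,q(t)$, where $q$ is a Lorentzian quadratic form in $n-1\ge1$ variables. The tube is the product of a half-plane with $H=-2$ and the symmetric tube over the light cone, so it is complete. Vectors $v,w$ tangent to different factors have $R(v,w)=0$, and a unit vector $v$ tangent to the half-plane has $\Ric(v)=-2$. For $n=2$ the second factor has $\Ric=-1$. So for $d=\infty$ the bounds in Theorem \ref{main}(i) are attained for all $n\ge2$, and those in (ii) for $n=2$ and $n\ge7$, respectively. The bound for $k=4$ is attained by the fourth symmetric power of the weight one variation on the half-plane, which has $H=-\frac12$.
\end{Ex}

\end{document}
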